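\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{thmtools, thm-restate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sur}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Polynomials with the same maximum modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blumenthal's conjecture asserts that an entire function is determined, up to
rotations and a reflection, by its maximum modulus. For polynomials this was
known when there are at most four nonzero terms. We prove it in every degree
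outside an explicit exceptional set. Among the polynomials covered are all those
with nonzero constant and linear coefficients, all those with real zeros, and
the generic polynomial with a prescribed set of coprime exponents.
The conjecture is not settled on the exceptional set.
\end{abstract}

\maketitle

\section{Introduction}

The maximum modulus
\[
M(r,f)=\max_{|z|=r}|f(z)|
\]
is the standard measure of the size of an entire function. It cannot determine
$f$ completely. If $f^*(z)=\overline{f(\bar z)}$ and $|\alpha|=|\beta|=1$, then
the functions
\[
\alpha f(\beta z) \qquad\text{and}\qquad \alpha f^*(\beta z)
\]
have the same maximum modulus as $f$. We call them \emph{equivalent} to $f$.
A conjecture going back to Blumenthal's paper of 1907 \cite{Blu} says that
nothing else is lost: if $M(r,g)=M(r,f)$ for all $r>0$, then $g$ is equivalent
to $f$. See \cite{HTW}. One source of difficulty is that the point where the
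maximum is attained moves with $r$ and can jump, so that even for a polynomial
there is no usable formula for $M(r,f)$.

This article concerns the case where $f$ is a polynomial. Cauchy's estimates then
force $g$ to be a polynomial of the same degree. Letting $r\to0$ shows that the
lowest terms of $f$ and $g$ have the same degree and the same modulus, so we may
divide them out. Monomials aside, it is therefore enough to consider
\emph{normalized} polynomials
\begin{equation}\label{normalized}
f(z)=1+a_kz^k+\dots+a_{N-\ell}z^{N-\ell}+a_Nz^N .
\end{equation}
Here $k$ is the gap between the two lowest exponents that occur, and $\ell$ is the
gap between the two highest. (For a binomial, $k=\ell=N$.)

It is tempting to recover $f$ from the expansion of $M(r,f)$ at $r=0$.
This cannot work in general.

\begin{example}\label{localexample}
Let
\[
f(z)=(1-3z)(1+z)^3=1-6z^2-8z^3-3z^4, \qquad g(z)=(1-3z^2)^2 .
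\]
Clearly $M(r,g)=(1+3r^2)^2$. For $|z|=r$ and $x=\Re z$, the arithmetic-geometric
mean inequality gives
\[
|f(z)|^2=(1-6x+9r^2)(1+2x+r^2)^3\le(1+3r^2)^4,
\]
with equality exactly when $x=r^2$. Such a point exists if and only if $r\le 1$.
Thus $M(r,f)=M(r,g)$ for $0<r\le1$, although $f$ and $g$ are not equivalent.
$\diamondsuit$
\end{example}

The closest earlier result we know of is due to Hayman, Tyler and White
\cite{HTW}, who proved the conjecture for polynomials with at most four nonzero
terms. The local behavior of $M(r,f)$ at the origin was described by Hayman
\cite{Hay}, and his results on the location of the maxima were refined by
Evdoridou, Pardo-Sim\'on and Sixsmith \cite{EPS}.

Our hypotheses place no limit on the number of terms. They are expressed through
the rational function
\[
A_f(z)=\frac{zf'(z)}{f(z)}.
\]
It has a simple pole at each zero of $f$ and no other poles, so its degree is the
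number of distinct zeros of $f$. It takes the value $0$ at the origin with
multiplicity $k$, and the value $N$ at infinity with multiplicity $\ell$.
We call $b_0\in\C$ a \emph{simple critical value} if the equation $A_f=b_0$ has
exactly one multiple solution on the Riemann sphere, and that solution is double.

\begin{restatable}{theorem}{mainthm}\label{mainthm}
Let $f$ be a normalized polynomial of one of the following types.
\begin{enumerate}
\item (basic type) $f$ is a polynomial in $z^k$, or a polynomial in $z^\ell$.
\item (real type) $f$ has real coefficients and $A_f$ has a simple critical value.
\item (complex type) $A_f$ has a simple critical value $b_0$ such that $\bar b_0$
is not a critical value.
\end{enumerate}
If $g$ is entire and $M(r,g)=M(r,f)$ for all $r>0$, then $g$ is equivalent to $f$.
\end{restatable}

Nothing is assumed about $g$. Also, in (2) and (3) a single good critical value is
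enough, however degenerate the others may be. Here are some cases in which the
hypotheses are easy to check.

\begin{restatable}{corollary}{classes}\label{classes}
Blumenthal's conjecture holds for a normalized polynomial $f$ of degree $N$
in each of the following situations.
\begin{enumerate}
\item The coefficient of $z$ or the coefficient of $z^{N-1}$ is nonzero.
\item $f$ has real coefficients and the zeros of $f'/f$ in $\C$ are simple.
This includes every $f$ whose zeros are all real.
\item $f$ belongs to a certain open dense subset of the complex (or of the real)
normalized polynomials with exponents in $E$. Here $E\ni0$ is any finite set of
exponents with greatest common divisor $1$.
\end{enumerate}
\end{restatable}

The method comes from the work of Knese, Pascoe and Sola \cite{KPS} on polynomials
with no zeros in the unit ball. To decide whether $|t|^{2M}-\Im\phi(t)\geq 0$ near
$0$, they pass to a coordinate $s$ in which $t\phi'(t)$ is a monomial. The angular
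critical points then lie on rays, and the inequality becomes a condition on the
real parts of the coefficients of $L$, where $t=se^{L(s)}$
\cite[Theorem 1.5]{KPS}. They also show that for an algebraic curve no continuation
of $e^{L}$ has a zero or pole over a point of $\C\setminus\{0\}$
\cite[Theorem 1.7]{KPS}.

We take $\phi=\log f$, for which a change of variables of this kind is already used
in \cite{Hay}. Near the origin, $M(r,f)$ records the real parts of the coefficients
of $L$ and loses the imaginary parts. To recover what is lost, we
\begin{itemize}
\item turn the equality of real parts into a multiplicative relation among branches
of the algebraic functions $A_f^{-1}$ and $A_g^{-1}$,
\item use the fact that these branches have zeros only over $0$ and poles only over $N$,
\item combine small and large radii to get an isometry between two spaces spanned
by vectors of zeros and ones.
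\end{itemize}
Continuation along the correspondence $A_f(z)=A_f^*(z')$ was recently used by Li
\cite{Li} to answer a question of Erd\H{o}s on the number of maximum modulus points.
Relations among the branches of an inverse function are studied through
monodromy in the work of Pakovich and Muzychuk \cite{PM}.

The isometry exists for all polynomials, and it has the following consequence.

\begin{restatable}{theorem}{invariants}\label{invariants}
Let $f$ and $g$ be normalized polynomials with $M(r,f)=M(r,g)$ for all $r>0$.
Then $f$ and $g$ have the same number of distinct zeros, and the sum of the squares
of the multiplicities of the zeros is the same for both.
\end{restatable}

The method also counts maximum curves. Let $\mu$ be the greatest common divisor of
the exponents of $f$. It is conjectured in \cite[Conjecture 1.6]{EPS} that, near
the origin, the set $\{z:|f(z)|=M(|z|,f)\}$ consists of either $\mu$ or $2\mu$
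curves. This is proved there for polynomials of degree less than four and for
functions whose coefficients avoid certain resonances. The substitution
$z\mapsto z^\mu$ reduces the conjecture to $\mu=1$.

\begin{restatable}{theorem}{curves}\label{curves}
Let $f$ be a normalized polynomial of real or complex type with $\mu=1$.
Near the origin, its maximum modulus set is a single curve or, for real type only,
a pair of curves that are mirror images in the real axis.
\end{restatable}

Theorem \ref{mainthm} falls short of a full solution for polynomials. It does show
that a polynomial counterexample would have to be very degenerate. We would have
$k,\ell\ge2$, and at each critical point of $A_f$ one of three things would happen:
the point is a multiple critical point, or it shares its value with another critical
point, or the conjugate of its value is also a critical value. For real $f$, one of
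the first two would always happen. Such polynomials exist; see Example \ref{notcovered}.

\begin{question}
Does Blumenthal's conjecture hold for the polynomials of none of the three types?
\end{question}

Section \ref{sec:local} contains the local analysis, and Section \ref{sec:branches}
constructs the isometry. Theorems \ref{mainthm} and \ref{curves} are proved in
Section \ref{sec:unique}. Section \ref{sec:examples} is devoted to
Corollary \ref{classes} and to examples.

\tableofcontents

\section{Maximum curves near the origin}\label{sec:local}

We first straighten the curves of angular critical points, as in \cite{KPS}.
The next lemma is essentially contained in \cite{Hay}. We include the short proof.

\begin{lemma}\label{branchlemma}
Let $f$ be normalized. There is a function $\Psi(s)=cse^{L(s)}$, with $c\ne0$,
$L\in\C\{s\}$ and $L(0)=0$, such that
\[
A_f(\Psi(s))=s^k
\]
and, for small $t>0$ and $r=|\Psi(t)|$,
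\begin{equation}\label{slope}
|f(\Psi(t))|=M(r,f), \qquad r\frac{d}{dr}\log M(r,f)=t^k .
\end{equation}
Every maximum modulus point $z\neq 0$ close enough to $0$ equals $\Psi(t)$ for one
of the finitely many such $\Psi$ and some small $t>0$.
\end{lemma}

We call such a $\Psi$ a \emph{maximal branch} of $f$.

\begin{proof}
Since $A_f(z)=ka_kz^k+\cdots$, we can write $A_f=\Phi^k$ near $0$ with $\Phi(0)=0$
and $\Phi'(0)\neq0$. Put $\Psi_0=\Phi^{-1}$. We have
\[
\frac{\partial}{\partial\theta}\log|f(re^{i\theta})|=-\Im A_f(re^{i\theta}).
\]
Hence the angular critical points near $0$ form the $2k$ curves
\[
t\mapsto\Psi_0(\nu^jt), \qquad t>0,\quad \nu=e^{\pi i/k},\quad 0\le j<2k.
\]

On the $j$th curve, $r=|\Psi_0(\nu^jt)|$ extends to a real analytic function of $t$
near $0$, with positive derivative at $0$. So $\log|f|=u_j(r)$ on this curve, with
$u_j$ real analytic near $r=0$. Moreover $d\log f=A_f\,d\log z$, and
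$A_f=(-1)^jt^k$ is real on the curve. Taking real parts,
\[
ru_j'(r)=(-1)^jt^k .
\]

Any two of the $u_j$ either coincide or are strictly ordered for small $r>0$.
Therefore, for small $r$, the maximum is attained exactly on the curves in one fixed
nonempty set of indices $j$. These indices are even because $M(r,f)$ increases.
For each of them $\Psi(s)=\Psi_0(\nu^js)$ has the required properties.
\end{proof}

\begin{prop}\label{localprop}
Let $f$ and $g$ be normalized, with $M(r,f)=M(r,g)$ for small $r$. Then they have
the same $k$, and any maximal branches $\Psi_f$, $\Psi_g$ satisfy
\begin{equation}\label{localrelation}
\Psi_f(s)\Psi_f^*(s)=\Psi_g(s)\Psi_g^*(s).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{slope}, $r\frac{d}{dr}\log M(r,f)\asymp r^k$ as $r\to 0$, so $M$
determines $k$. Then \eqref{slope} shows that $M$ determines $t$ as a function of
$r$. Thus $|\Psi_f(t)|=|\Psi_g(t)|$ for small $t>0$. Squaring gives
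\eqref{localrelation} for small $s>0$, and hence identically.
\end{proof}

\section{Algebraic branches}\label{sec:branches}

In this section and the next, $f$ and $g$ are normalized and $M(r,f)=M(r,g)$ for all
$r>0$. We write $A=A_f$ and $B=A_g$.

Letting $r\to\infty$ shows that $f$ and $g$ have the same degree $N$ and leading
coefficients of the same modulus. The reciprocal polynomial
$\check f(z)=z^Nf(1/z)/a_N$ is normalized, its first gap is $\ell$, and
\begin{equation}\label{reciprocal}
M(r,\check f)=\frac{r^N}{|a_N|}M(1/r,f), \qquad A_{\check f}(z)=N-A(1/z).
\end{equation}
So $\check f$ and $\check g$ also have the same maximum modulus.
By Proposition \ref{localprop}, $f$ and $g$ share both $k$ and $\ell$.

\subsection{Zeros and poles}

Let $b$ be a variable. Let $K$ be the splitting field over $\C(b)$ of the four equations
\[
A(x)=b,\qquad A^*(x)=b,\qquad B(x)=b,\qquad B^*(x)=b,
\]
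and let $G$ be its Galois group. Call the four sets of roots $X_1,X_2,X_3,X_4$.
We regard them as disjoint even if some of the equations coincide, and we put
\[
X=X_1\sqcup X_2, \qquad Y=X_3\sqcup X_4 .
\]

The field $K$ is the field of meromorphic functions on a compact Riemann surface
$\Sur$, and $b:\Sur\to\C\cup\{\infty\}$ is a Galois covering with group $G$
\cite[\S8]{For}. We use the following standard facts.
\begin{itemize}
\item $G$ is transitive on each $X_i$. The stabilizer $G_x$ of a root $x$ has fixed
field $\C(x)$.
\item $G$ is transitive on each fiber of $b$. The stabilizer of a point $P$ with
$b(P)\ne\infty$ is cyclic, and it rotates a local parameter $t$ with $b-b(P)=t^e$.
\item The cycle lengths on $X_1$ of a generator of this stabilizer are the
multiplicities of the solutions of $A=b(P)$. The same holds for the other $X_i$.
\end{itemize}

Let $\mathcal P$ be the set of points of $\Sur$ lying over $b=0$ or $b=N$.
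For $P\in\mathcal P$ and $x\in X\sqcup Y$, define
\[
\chi_P(x)=\begin{cases}1&\text{if $x$ has a zero or a pole at $P$,}\\
0&\text{otherwise.}\end{cases}
\]
Then $\chi_{hP}(hx)=\chi_P(x)$ for $h\in G$.

If $x(P)=0$, then $b(P)=0$ and $b$ vanishes at $P$ to the same order as $x^k$.
Similarly, the poles of $x$ lie over $N$. Let $e_0$ and $e_N$ be the ramification
indices of $b$ over $0$ and $N$. Then for roots in all four families,
\begin{equation}\label{divisor}
\Div x=\frac{e_0}{k}\sum_{b(P)=0}\chi_P(x)\,P-\frac{e_N}{\ell}\sum_{b(P)=N}\chi_P(x)\,P .
\end{equation}
Consequently, for integers $n_x$,
\begin{equation}\label{constant}
\prod_x x^{n_x}\ \text{is constant}\quad\Longleftrightarrow\quad
\sum_x n_x\chi_P(x)=0\ \text{ for all }P\in\mathcal P .
\end{equation}

\begin{lemma}\label{productlemma}
Let $P\in\mathcal P$.
\begin{enumerate}
\item On each $X_i$, the function $\chi_P$ takes the value $1$ exactly $k$ times if
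$b(P)=0$, and exactly $\ell$ times if $b(P)=N$. The stabilizer of $P$ permutes
these roots transitively.
\item If $b(P)=0$, there are $z\in X_1$, $z'\in X_2$, $w\in X_3$, $w'\in X_4$,
all vanishing at $P$, such that
\begin{equation}\label{fourterm}
zz'=ww' .
\end{equation}
\item We have
\begin{equation}\label{bigproduct}
\prod_{x\in X}x^{\chi_P(x)}=\prod_{y\in Y}y^{\chi_P(y)} .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $b(P)=0$. The index $e_0$ is a multiple of $k$, so near $P$ we can
write $b=s^k$ with $s=t^{e_0/k}$. Let $\omega=e^{2\pi i/k}$. The roots that vanish at
$P$ are those with local expansions
\[
\Psi_f(\omega^js),\qquad \Psi_f^*(\omega^js),\qquad
\Psi_g(\omega^js),\qquad \Psi_g^*(\omega^js) \qquad (0\le j<k)
\]
in $X_1,X_2,X_3,X_4$ respectively. This gives (1).

Part (2) is \eqref{localrelation}. For (3), replace $s$ by $\omega^js$ in
\eqref{localrelation} and multiply over $j$.

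If $b(P)=N$, apply the same argument to $\check f$ and $\check g$. By
\eqref{reciprocal}, the functions $1/x$ are the roots of the four equations for these
polynomials, with $N-b$ in place of $b$.
\end{proof}

\subsection{An isometry}

Let $\F$ be the real linear span of the functions $\chi_P$ on $X\sqcup Y$.
The group $G$ acts on $\F$ by $(h\lambda)(hx)=\lambda(x)$.
For $Z\subset X\sqcup Y$ we write
$\langle\lambda,\lambda'\rangle_Z=\sum_{x\in Z}\lambda(x)\lambda'(x)$ and
$\|\lambda\|_Z^2=\langle\lambda,\lambda\rangle_Z$.

\begin{prop}\label{isometry}
For all $\lambda,\lambda'\in\F$,
\[
\langle\lambda,\lambda'\rangle_X=\langle\lambda,\lambda'\rangle_Y .
\]
In particular, an element of $\F$ is determined by its restriction to $X$.
\end{prop}

\begin{proof}
Applying \eqref{constant} to \eqref{bigproduct} gives
$\langle\chi_P,\chi_Q\rangle_X=\langle\chi_P,\chi_Q\rangle_Y$ for all
$P,Q\in\mathcal P$. The first claim follows by bilinearity. If $\lambda$ vanishes on
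$X$, then $\|\lambda\|_Y=0$, so $\lambda=0$.
\end{proof}

The proof needs \eqref{bigproduct} for $P$ over $0$ and for $P$ over $N$.
This is how both small and large radii enter.

\invariants*

\begin{proof}
Let $n_f$ and $n_g$ be the numbers of distinct zeros. Then $|X_1|=|X_2|=n_f$ and
$|X_3|=|X_4|=n_g$. Suppose $q$ points of $\Sur$ lie over $0$. By
Lemma \ref{productlemma}(1) and transitivity, each root in $X$ vanishes at $qk/n_f$
of these points, and each root in $Y$ at $qk/n_g$ of them. All these zeros have the
same order. Counting zeros in \eqref{fourterm} gives $n_f=n_g$.

The poles of $A$ and $B$ are simple, so $b$ is unramified over $\infty$. Fix a point
of $\Sur$ over $\infty$. There each root $x$ takes a value $\alpha$ that is a zero of
the corresponding polynomial, and each zero occurs exactly once in its family.
Let $m(x)$ be the multiplicity of $\alpha$. From $b=m(x)\alpha/(x-\alpha)+O(1)$ we get
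\[
x=\alpha\left(1+\frac{m(x)}{b}+O(b^{-2})\right).
\]
Hence $\sum n_xm(x)=0$ whenever $\prod x^{n_x}$ is constant.

The $\chi_P$ are integer vectors, so $\F^\perp$ is spanned by integer vectors.
By \eqref{constant}, $m$ is orthogonal to all of them. Thus $m\in\F$, and
Proposition \ref{isometry} gives $\|m\|_X^2=\|m\|_Y^2$. The two sides are twice the
sums in the statement.
\end{proof}

From now on we write $n=n_f=n_g$.

\section{Uniqueness}\label{sec:unique}

In each case we will find a constant $c\ne0$ such that
\begin{equation}\label{goal}
B(ct)=A(t)\qquad\text{or}\qquad B(ct)=A^*(t).
\end{equation}
This is enough. Indeed, since $f(0)=g(0)=1$, it gives $g(ct)=f(t)$ or $g(ct)=f^*(t)$.
Then $M(r,f)=M(|c|r,g)=M(|c|r,f)$, and so $|c|=1$.

\subsection{The basic case}

\begin{prop}\label{basicprop}
If $f$ is of basic type, then $g$ is equivalent to $f$.
\end{prop}

\begin{proof}
Passing to reciprocal polynomials if necessary, we may assume that $f$ is a
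polynomial in $z^k$. Fix $P$ over $0$, let $C$ be its stabilizer, and take
$z,z',w,w'$ as in \eqref{fourterm}. For each of these four roots $x$, put
\[
S(x)=\{h\in G:\chi_P(hx)=1\}.
\]
By Lemma \ref{productlemma}(1), $S(x)=CG_x$, and this set has $k|G|/n$ elements.
Applying $h$ to \eqref{fourterm} and comparing orders at $P$ gives an identity of
indicator functions on $G$:
\begin{equation}\label{indicators}
1_{S(z)}+1_{S(z')}=1_{S(w)}+1_{S(w')} .
\end{equation}

Since $A$ is a function of $z^k$, the roots in $X_1$ that vanish at $P$ are the
$\omega^jz$. So $S(z)$ is the stabilizer $G_1$ of $z^k$. It is a subgroup containing
$C$, and its fixed field is $\C(z^k)$. In the same way, $S(z')$ is the stabilizer
$G_2$ of $(z')^k$.

By \eqref{indicators}, $G_w\subset G_1\cup G_2$. A group is never the union of two
proper subgroups. So, after exchanging $f$ and $f^*$ if necessary, $G_w\subset G_1$.
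Then $S(w)=CG_w\subset G_1$. The two sets have the same size, and therefore
\[
S(w)=G_1, \qquad S(w')=G_2,
\]
the second equality coming from \eqref{indicators}.

The $k$ roots in $X_3$ that vanish at $P$ thus form the orbit $G_1w$. Let $W$ be
their product. It is fixed by $G_1$, so $W\in\C(z^k)$. For $h\in G$ and $h_1\in G_1$,
\[
\chi_{h^{-1}P}(h_1w)=1_{G_1}(hh_1)=1_{G_1}(h)=\chi_{h^{-1}P}(z).
\]
By \eqref{divisor}, $W$ and $z^k$ have the same zeros on $\Sur$, with the same
multiplicities. The same reasoning applies to $(z')^k$ and the product $W'$ of the
roots in $G_2w'$. Hence there are constants $c_1,c_2\ne0$ and $a,a'$ with
\[
W=\frac{c_1z^k}{1+az^k}, \qquad W'=\frac{c_2(z')^k}{1+a'(z')^k}.
\]

By \eqref{bigproduct}, $WW'=z^k(z')^k$. So $(1+az^k)(1+a'(z')^k)$ is constant, and
evaluating at $P$ shows that the constant is $1$. If $a=0$, then $W$ is a constant
multiple of $z^k$. If $a\ne0$, then $a'(z')^k=-az^k/(1+az^k)$, and $W$ is a constant
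multiple of $(z')^k$.

In either case $W/v^k$ is constant for some $v\in\{z,z'\}$. By \eqref{constant},
\[
\sum_{y\in G_1w}\chi_Q(y)=k\chi_Q(v)\qquad\text{for all }Q\in\mathcal P .
\]
The sum has $k$ terms, each equal to $0$ or $1$, so each term equals $\chi_Q(v)$.
Using \eqref{constant} again, $w=cv$ for a constant $c$. This gives \eqref{goal}.
\end{proof}

\begin{remark}
When $k=1$ we have $W=w$, so the last step is not needed and the argument uses only
the zeros of the roots. A normalized polynomial with $f'(0)\ne0$ is therefore
determined among polynomials, up to equivalence, by $M(r,f)$ for small $r$. The even
polynomial in Example \ref{localexample} shows that this fails for $k=2$. $\spadesuit$
\end{remark}

\subsection{Short vectors from a simple critical value}

Now let $f$ be of real or complex type, with simple critical value $b_0$ and
corresponding critical point $c_0$. Let $\tau$ generate the stabilizer of a point of
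$\Sur$ over $b_0$. Then $\tau$ acts on $X_1$ as a transposition $(x_0\ x_0')$.
For complex type, $b_0$ is not a critical value of $A^*$, so $\tau$ acts trivially on
$X_2$. For real type, $X_2$ is a second copy of $X_1$.

Call an ordered pair $(x,x')$ of distinct elements of $X_1$ an \emph{edge} if some
element of $G$ acts on $X_1$ as the transposition $(x\ x')$. If $(x,x')$ and
$(x,x'')$ are distinct edges, then conjugating one transposition by the other shows
that $(x',x'')$ is an edge. The transposition $(x'\ x'')$ carries $(x,x')$ to
$(x,x'')$. Since $G$ is transitive on $X_1$, it follows that $G$ is transitive on edges.

Write $\delta_x$ for the indicator function of a root $x$.

\begin{lemma}\label{edgelemma}
Suppose $f$ is of real or complex type, and is not an even polynomial of basic type.
For each edge $(x,x')$ there is a unique $\lambda_{x,x'}\in\F$ such that
\begin{itemize}
\item $\lambda_{x,x'}=\delta_x-\delta_{x'}$ on $X_1$,
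\item on $X_2$, $\lambda_{x,x'}$ is zero for complex type and is a copy of
$\delta_x-\delta_{x'}$ for real type.
\end{itemize}
After replacing $g$ by $g^*$ if necessary, the restriction of every
$\lambda_{x,x'}$ to $X_3$ has the form $\delta_y-\delta_{y'}$ with $y\neq y'$.
\end{lemma}

\begin{proof}
We first claim that $x_0'/x_0$ is not constant. Suppose $x_0'=\zeta x_0$, where
necessarily $\zeta\ne1$. Then $A(\zeta t)=A(t)$. Both roots take the value $c_0$ at
the point fixed by $\tau$, so $c_0$ is $0$ or $\infty$. Thus $k=2$ or $\ell=2$, and
the expansion of $A$ at $c_0$ forces $\zeta=-1$. Then $f$ is even and of basic type,
which we excluded.

By \eqref{constant} there is a $P$ with $\chi_P(x_0)\neq\chi_P(x_0')$. With the
appropriate sign,
\[
\lambda=\pm(\chi_P-\chi_{\tau P})
\]
has the required restriction to $X$ for the edge $(x_0,x_0')$. Its translates under
$G$ serve for the other edges. Uniqueness follows from Proposition \ref{isometry},
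and it gives $h\lambda_{x,x'}=\lambda_{hx,hx'}$.

The values of $\lambda$ lie in $\{0,1,-1\}$. By Lemma \ref{productlemma}(1), they sum
to zero on $X_3$ and on $X_4$.

For complex type, Proposition \ref{isometry} gives
$\|\lambda\|_Y^2=\|\lambda\|_X^2=2$. So $\lambda$ has the form $\delta_y-\delta_{y'}$
on one of $X_3,X_4$ and vanishes on the other. Replacing $g$ by $g^*$ exchanges these
two sets.

For real type, $\|\lambda\|_Y^2=4$, and it suffices to show that
$\|\lambda\|_{X_3}=\|\lambda\|_{X_4}$. Conjugation of coefficients is an automorphism
of $\C(b)$ that permutes our four equations, so it extends to an automorphism
$\sigma$ of $K$. This automorphism normalizes $G$, exchanges $X_1$ with $X_2$ and
$X_3$ with $X_4$, and permutes the valuations over $0$ and those over $N$. Hence
$\sigma$ acts on $\F$, and $\sigma\lambda=\lambda_{\sigma x_0,\sigma x_0'}$. By
transitivity on edges, $\sigma\lambda=h\lambda$ for some $h\in G$. Therefore
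\[
\|\lambda\|_{X_3}=\|\sigma\lambda\|_{X_4}=\|h\lambda\|_{X_4}=\|\lambda\|_{X_4}.
\]

In both cases the claim for the other edges follows by translation.
\end{proof}

\subsection{The real and complex types}

We can now prove the main theorem. The first step is the familiar way of recovering
the vertices of a graph from its edges, as in Whitney's theorem on line graphs \cite{Whi}.

\mainthm*

\begin{proof}
Multiplying $g$ by a unimodular constant, we may assume that $g$ is a normalized
polynomial. By Proposition \ref{basicprop} we may assume that $f$ is not of basic
type. Then $k,\ell\ge2$ and Lemma \ref{edgelemma} applies.

\textbf{Step 1: $A$ and $B$ differ by a M\"obius transformation.}
Consider the vectors $\lambda_{x_0,x}|_{X_3}$, as $(x_0,x)$ runs over the edges
starting at $x_0$. Each has the form $\delta_y-\delta_{y'}$; call $y$ its head and
$y'$ its tail. The difference of two distinct such vectors has the same form, because
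\[
\lambda_{x_0,x}-\lambda_{x_0,x'}=\lambda_{x',x}.
\]
So any two of them have the same head or the same tail. If two have the same head,
then their tails differ, and every other vector must have that head too. It follows
that all of them share a head or all of them share a tail.

Let $y_0$ be the shared root, and put $\varepsilon=1$ for a head and
$\varepsilon=-1$ for a tail. If there is only one vector, we take its head.
The group $G_{x_0}$ permutes these vectors, so it fixes $y_0$. Thus
$y_0\in\C(x_0)$. Both $\C(x_0)$ and $\C(y_0)$ have degree $n$ over $\C(b)$, so they
are equal. Hence there is a M\"obius transformation $T$ with
\[
y_0=T(x_0), \qquad B\circ T=A .
\]
Put $p=T^{-1}(0)$ and $q=T^{-1}(\infty)$. Then $A(p)=0$ with multiplicity $k$, and
$A(q)=N$ with multiplicity $\ell$. In particular, $p\ne\infty$ and $q\ne0$.

\textbf{Step 2: a functional equation for $T$.}
Write $\lambda=\lambda_{x_0,x_0'}$. Its restriction to $X_3$ is
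$\varepsilon(\delta_{y_0}-\delta_{y_0'})$ for some $y_0'$. Since
$\tau\lambda=-\lambda$, the element $\tau$ exchanges $y_0$ and $y_0'$. So
$y_0'=T(x_0')$.

For every $Q\in\mathcal P$ we have
\[
\chi_Q-\chi_{\tau Q}=\bigl(\chi_Q(x_0)-\chi_Q(x_0')\bigr)\lambda,
\]
because both sides belong to $\F$ and agree on $X$. Evaluating at $y_0$ gives
\[
\chi_Q(y_0)-\chi_Q(y_0')=\varepsilon\bigl(\chi_Q(x_0)-\chi_Q(x_0')\bigr).
\]
Define $R(t)=T(t)t^{-\varepsilon}$. By \eqref{constant}, the quotient
$R(x_0)/R(x_0')$ is a constant.

To find this constant, choose a coordinate $\eta$ at $c_0$ with $A=b_0+\eta^2$. Near
the point fixed by $\tau$ we have $\eta(x_0')=-\eta(x_0)$. So the constant is
$(-1)^d$, where $d$ is the order of $R$ at $c_0$. We check that $d$ is even.
\begin{itemize}
\item If $c_0\notin\{0,p,\infty,q\}$, then $d=0$.
\item If $c_0\in\{0,p\}$, then $b_0=0$. Since $k\ge2$, both $0$ and $p$ are multiple
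solutions of $A=b_0$. Hence $0=p=c_0$ and $d=1-\varepsilon$.
\item If $c_0\in\{\infty,q\}$, then in the same way $\infty=q=c_0$ and
$d=\varepsilon-1$.
\end{itemize}
Therefore
\begin{equation}\label{Requation}
R(x_0)=R(x_0').
\end{equation}

\textbf{Step 3: conclusion.}
The divisor of $R$ on the sphere is $[p]-[q]-\varepsilon([0]-[\infty])$.
If $R$ is constant, then $\varepsilon=1$ because $p\ne\infty$. So $T(t)=ct$, and
\eqref{goal} holds.

Suppose $R$ is not constant. Since $x_0\ne x_0'$, equation \eqref{Requation} shows
that $R$ has degree $2$ and that $x_0'=\iota(x_0)$, where $\iota$ is the M\"obius
involution exchanging the two points in each fiber of $R$. From $A(x_0')=A(x_0)$ we
get $A\circ\iota=A$.

If $\varepsilon=1$, the zeros of $R$ are $p$ and $\infty$. Then $\iota(p)=\infty$,
and $0=A(p)=A(\infty)=N$, which is absurd. So $\varepsilon=-1$. The zeros of $R$ are
$p$ and $0$, and its poles are $q$ and $\infty$. Thus $\iota(p)=0$ and
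$\iota(q)=\infty$, which means that $T=c\iota$ for a constant $c\neq 0$. Finally,
\[
B(ct)=B(T(\iota(t)))=A(\iota(t))=A(t),
\]
and \eqref{goal} holds again.
\end{proof}

\subsection{Counting maximum curves}

The same vectors compare two maximal branches of a single polynomial.

\curves*

\begin{proof}
Let $\Psi$ and $\tilde\Psi$ be maximal branches of $f$. Apply the construction of
Section \ref{sec:branches} with $g=f$, $\Psi_f=\Psi$ and $\Psi_g=\tilde\Psi$.
Now $X_3$ and $X_4$ are copies of $X_1$ and $X_2$. So we may regard the roots in
\eqref{fourterm} as $z,w\in X_1$ and $z',w'\in X_2$. Their expansions are
$\Psi(s),\tilde\Psi(s)$ and $\Psi^*(s),\tilde\Psi^*(s)$. By \eqref{constant},
\begin{equation}\label{lambdarelation}
\lambda(z)+\lambda(z')=\lambda(w)+\lambda(w')\qquad\text{for all }\lambda\in\F .
\end{equation}
Since $\mu=1$, the polynomial $f$ is not even, and Lemma \ref{edgelemma} applies.

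For complex type, take $\lambda=\lambda_{z,x}$ for any edge $(z,x)$. Then
\eqref{lambdarelation} reads $1=\lambda(w)$. So $w=z$ and $\tilde\Psi=\Psi$.

For real type, identify $X_2$ with $X_1$. We claim that $w\in\{z,z'\}$. Suppose not.
Then $z\notin\{w,w'\}$ by \eqref{fourterm}. For any edge $(z,x)$, taking
$\lambda=\lambda_{z,x}$ in \eqref{lambdarelation} gives $1+\lambda(z')\le0$, so
$x=z'$. Thus $(z,z')$ is the only edge starting at $z$. By symmetry, $(w,w')$ is the
only edge starting at $w$.

It follows that $G_z=G_{z'}$, so $z'=\iota(z)$ for a M\"obius transformation $\iota$
with $A\circ\iota=A$. By transitivity on edges, $z=\iota(z')$ and $w'=\iota(w)$ as
well. The rational function $t\,\iota(t)$ has degree at most $2$, and by
\eqref{fourterm} it takes the same value at the three distinct elements $z,z',w$.
So it is constant. Then $\iota$ exchanges $0$ and $\infty$, contradicting
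$A(0)\ne A(\infty)$.

Hence $\tilde\Psi=\Psi$ or $\tilde\Psi=\Psi^*$. The theorem now follows from
Lemma \ref{branchlemma}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Families covered by the main theorem}

\classes*

\begin{proof}
(1) Here $k=1$ or $\ell=1$, so $f$ is of basic type.

(2) Since $A_f=z\cdot(f'/f)$ and $A_f(\infty)\ne0$, we have $k\le2$, and all other
zeros of $A_f$ are simple. If $k=1$, then $f$ is of basic type. If $k=2$, then $0$ is
a simple critical value and $f$ is of real type.

Suppose the zeros $\alpha_j$ of $f$ are real, with multiplicities $m_j$. Then
$f'/f=\sum m_j/(z-\alpha_j)$ has nonzero imaginary part off the real axis and
negative derivative on it. So its zeros are simple.

(3) Let $N=\max E$. If $E$ has two elements, then $E=\{0,1\}$ and (1) applies.
Assume otherwise. Since $A_f$ is unchanged when $f$ is multiplied by a constant, we
let all the coefficients $a=(a_j)_{j\in E}$ vary.

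Outside a proper algebraic subset of $\C^E$, all $a_j$ are nonzero and $f$ has simple
zeros. Then $A_f$ has degree $N$, and it has
\[
(2N-2)-(k-1)-(\ell-1)>0
\]
critical points in $\C\setminus\{0\}$, counted with multiplicity. None of them is a
pole. After enlarging the algebraic subset, the distinct critical points are locally
holomorphic functions of $a$.

Let $c=c(a)$ be one of them, and let $b(a)=A_f(c)$. Since
$\partial A_f/\partial a_j=(j-A_f)z^j/f$ and $A_f'(c)=0$,
\begin{equation}\label{variation}
\frac{\partial b}{\partial a_j}=\frac{(j-b)c^j}{f(c)} .
\end{equation}
These derivatives cannot all vanish. So $b$ is not constant, and $b\notin E$ for
generic $a$. Differentiating $A_f'(c)=0$ with respect to $a_j$ gives
\[
A_f''(c)\frac{\partial c}{\partial a_j}+\frac{(j-b)^2c^{j-1}}{f(c)}=0,
\]
and hence $A_f''(c)\ne0$ for generic $a$.

Suppose two critical points $c$ and $\tilde c$ have the same value on an open set of
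parameters. Then \eqref{variation} gives $c^j/f(c)=\tilde c^{\,j}/f(\tilde c)$ for all
$j\in E$. Taking $j=0$ first, we get $(c/\tilde c)^j=1$ for all $j\in E$. The exponents
are coprime, so $c=\tilde c$.

Thus, outside a proper algebraic subset of $\C^E$, the values of the critical points
in $\C\setminus\{0\}$ are simple critical values. Such a subset meets $\R^E$ in a
closed nowhere dense set, which proves the claim for real polynomials.

For complex polynomials, note that locally every critical value is a holomorphic
function of $a$, possibly one of the constants $0$ and $N$. The conjugate of the
nonconstant function $b(a)$ can agree with such a function only on a closed nowhere
dense set. So $f$ is of complex type on an open dense set.
\end{proof}

\subsection{Two sparse polynomials}

\begin{example}
The polynomial
\[
f(z)=1+z^2+z^3+z^4+z^6
\]
has five terms and $k=\ell=2$, so it is covered neither by \cite{HTW} nor by the basic
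case. We have $f'(z)=zu(z)$ with $u(z)=6z^4+4z^2+3z+2$. By the Euclidean algorithm,
a common zero of $u$ and $u'$ would be a zero of both $8z^2+9z+8$ and $115z+240$.
The first of these has no real zeros, so there is no common zero.
By Corollary \ref{classes}(2), $M(r,f)$ determines $f$ up to equivalence.
$\diamondsuit$
\end{example}

\begin{example}\label{notcovered}
(A polynomial outside the scope of Theorem \ref{mainthm}.)
Let $f(z)=1+z^4+z^{10}$, so that $k=4$ and $\ell=6$. It is not of basic type.
The points $0$ and $\infty$ have multiplicities $4$ and $6$ for $A_f$, and the other
critical points come in pairs $\pm c$ with equal values. So there is no simple
critical value. This particular polynomial has only three terms and is covered by
\cite{HTW}. Thus neither that result nor Theorem \ref{mainthm} contains the other.
$\diamondsuit$
\end{example}

\end{document}
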